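\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E\,}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\nl}{\bar\lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\Cont}{\mathbf C}
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1.}\quad}
\newcommand{\qed}{\quad$\Box$\medskip}

\begin{document}
\title{Logarithmic asymptotics of average case approximation complexity
for tensor products with arbitrary marginal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_d$, $d\in\N$, be the tensor products of a sequence of centered Hilbert
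space valued random elements, and let $n^{X_d}(\e)$ be the average case
approximation complexity of $X_d$ with relative error $\e\in(0,1)$.
A.~A.~Khartov found a criterion for the asymptotics
\[
\ln n^{X_d}(\e)=a_d+q(\e)b_d+o(b_d),\quad d\to\infty,
\]
under a uniform negligibility assumption on the marginal spectra. We remove this
assumption. For arbitrary spectra, any non-increasing $q$, any $(a_d)$ and any
$b_d\to\infty$, we give necessary and sufficient conditions in terms of the
marginal eigenvalues. We also determine exactly which pairs $(q,(b_d))$ occur.
For non-constant $q$, the limit points of the ratios $b_j/b_d$, $j\le d$, must
belong to the decomposability semigroup of the law with quantiles $q$, and there
is no other restriction. In particular, every non-increasing function occurs,
while the negligibility assumption leaves exactly the quantiles of
self-decomposable laws without negative jumps.

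The results are applied to power, harmonic and two-level spectra.
\end{abstract}

\section{Introduction}

Suppose that a centered random element $X$ of a Hilbert space has to be
recovered from finitely many values of continuous linear functionals. The least
number of values that allows a relative mean square error at most $\e$ is
denoted by $n^X(\e)$ and is called the \textit{average case approximation
complexity} of $X$.

The basic model of a random field of many variables is the tensor product $X_d$
of $d$ marginal random elements. Tractability theory (see \cite{NW}) looks for
bounds on $n^{X_d}(\e)$ that hold for all $d$ and $\e$. We instead fix $\e$ and
let $d$ grow. For equal factors this question was first studied by
M.~A.~Lifshits and E.~V.~Tulyakova \cite{LT}, and sharper asymptotics under
additional moment conditions were considered in \cite{Serd} and \cite{Kh11}. For
different factors, the most general result known to us is due to A.~A.~Khartov
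\cite{Kh}. He obtained a criterion for a two-term asymptotics of
$\ln n^{X_d}(\e)$, assuming that every single factor is negligible on the scale
of the second term. A.~A.~Khartov and I.~A.~Limar \cite{KL} later treated
Gaussian kernels, for which negligibility holds automatically after a shift.

Here we solve the problem of \cite{Kh} for all tensor products. Theorems
\ref{th:scale}--\ref{th:lac} decide, with no assumption on the spectra, whether
a given two-term asymptotics holds. Theorem \ref{th:real} describes all the
second terms that are possible. The negligibility assumption turns out to be a
substantial restriction. It forces the centering and the scale to have
negligible increments, and it allows only a special class of dependences on
$\e$. Without it, every monotone dependence occurs.

The paper has the following structure. Section 2 states the problem and reviews
earlier results. Section 3 reduces the problem to sums of independent random
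variables and treats the case of a bounded scale. Section 4 contains the main
theorems, and Section 5 contains applications. The classical facts that we use
are collected in the Appendix.

We use the following notation. The set of continuity points of $f$ is
$\Cont(f)$, and $G^{-1}(u)=\inf\{x:G(x)\ge u\}$. The sign $\Rightarrow$ denotes
weak convergence; for finite measures it means convergence of the integrals of
all bounded continuous functions. Limit relations between functions of $t\in\R$
are uniform on bounded intervals. The letter $C$ stands for absolute constants.
For a random variable $Y$ we write $\widetilde Y=Y-Y'$, where $Y'$ is an
independent copy of $Y$. Finally, $w(x)=x^2/(1+x^2)$. This function increases
with $|x|$ and satisfies $w(x+y)\le2w(x)+2w(y)$ and $w(cx)\ge c^2w(x)$ for
$c\in[0,1]$.

\section{Basic definitions and problem setting}

Let $X_{1,j}$, $j\in\N$, be centered random elements of separable Hilbert spaces
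with $0<\E\|X_{1,j}\|^2<\infty$. The \textit{tensor product}
$X_d=\otimes_{j=1}^dX_{1,j}$ is a centered random element whose covariance
operator is the tensor product of the covariance operators of
$X_{1,1},\dots,X_{1,d}$. The complexity $n^{X_d}(\e)$ is the least $n\in\N$ for
which there are vectors $\psi_k$ and continuous linear functionals $l_k$ with
\[
\E\Bigl\|X_d-\sum_{k=1}^n l_k(X_d)\psi_k\Bigr\|^2\le\e^2\,\E\|X_d\|^2 .
\]
Denote by $\nl_{j,k}$ and $\nl^{X_d}_k$ the positive eigenvalues of the
covariance operators of $X_{1,j}$ and $X_d$, divided by the traces and arranged
in non-increasing order in $k$. We call $(\nl_{j,k})_k$ the $j$-th
\textit{marginal spectrum}. It can be any non-increasing probability vector,
finite or infinite. The numbers $\nl^{X_d}_k$ are the rearranged products
$\prod_{j\le d}\nl_{j,k_j}$, and (see \cite{WW}, \cite{NW})
\[
n^{X_d}(\e)=\min\Bigl\{n\in\N:\ \sum_{k=1}^n\nl^{X_d}_k\ge1-\e^2\Bigr\}.
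\]

Our subject is the asymptotics
\begin{equation}\label{main}
\ln n^{X_d}(\e)=a_d+q(\e)b_d+o(b_d),\quad d\to\infty,\quad\text{for all }\e\in\Cont(q).
\end{equation}
Throughout, $(a_d)$ is a real sequence, $(b_d)$ is a positive sequence with
$b_d\to\infty$, and $q\colon(0,1)\to\R$ is non-increasing. We call $(b_d)$ the
\textit{scale}. There is a unique distribution function $G$ with
$q(\e)=G^{-1}(1-\e^2)$ on $\Cont(q)$, and it is degenerate iff $q$ is constant.
We denote by $\phi$ its characteristic function and by $Z$ a random variable
with this distribution, independent of all other variables.

In \cite{Kh} it is assumed that
\begin{equation}\label{UN}
\lim_{d\to\infty}\max_{j\le d}\sum_k\nl_{j,k}\,\id\bigl(\nl_{j,k}<e^{-\tau b_d}\bigr)=0
\quad\text{for all }\tau>0 .
\end{equation}
Theorem 2 of \cite{Kh} states that \eqref{main} and \eqref{UN} make $G$
self-decomposable without negative jumps (see Appendix). For such $G$, and under
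\eqref{UN}, Theorem 3 of \cite{Kh} shows that \eqref{main} is equivalent to
three conditions on the tails, truncated means and truncated variances of the
marginal spectra. Both results rest on the classical theory of sums of
negligible independent variables \cite{GK}.

Limit theorems without negligibility were initiated by V.~M.~Zolotarev
\cite{Zol67}; see also \cite{Mac}, \cite{Rot76}, \cite{Rot82}, \cite{Zol97}.
They concern triangular arrays. Their criteria involve a suitable decomposition
of the limit law and a comparison of the summands with its components. We borrow
the idea of such a comparison. However, we deal with partial sums of one
sequence, and this gives more. No decomposition has to be found, and in Theorem
\ref{th:sd} the closeness of individual summands is a consequence of the
criterion rather than a part of it. The link between ratios of norming constants
and decomposability, used in Theorem \ref{th:scale}, goes back to M.~Lo\`eve
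\cite{Lo}; see also \cite{Mis}, \cite{Urb}, \cite{Bun}.

\section{Approximation complexity and sums of independent random variables}

\subsection{Probabilistic representation}

As in \cite{LT} and \cite{Kh}, take independent random variables $U_j$ with
\[
\Pb(U_j=x)=\sum_k\nl_{j,k}\,\id\bigl(|\ln\nl_{j,k}|=x\bigr).
\]
Put $S_d=U_1+\dots+U_d$ and $Z_d=(S_d-a_d)/b_d$. Let $Q_d$ be the quantile
function of $S_d$, and let $\Phi_d$ be the characteristic function of $Z_d$. The
last assertion of the next lemma is contained in \cite[Theorem 1 and
Lemma 1]{Kh}.

\begin{Lemma}\label{lm:rep}
For $0<u'<u=1-\e^2$ we have
\begin{equation}\label{rep}
n^{X_d}(\e)=\Bigl\lceil\int_0^ue^{Q_d(v)}\dd v\Bigr\rceil,\qquad
(u-u')e^{Q_d(u')}\le n^{X_d}(\e)\le e^{Q_d(u)} .
\end{equation}
The asymptotics \eqref{main} holds iff $Z_d\Rightarrow G$.
\end{Lemma}
\pf{Lemma \ref{lm:rep}}
Split $(0,1)$ into consecutive intervals of lengths
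$\nl^{X_d}_1,\nl^{X_d}_2,\dots$, closed on the right. On the $k$-th interval
$e^{Q_d}=1/\nl^{X_d}_k$. This gives the equality and the lower bound. The upper
bound follows from $k\nl^{X_d}_k\le1$. Since $b_d\to\infty$, the bounds show
that \eqref{main} is equivalent to $(Q_d(u)-a_d)/b_d\to G^{-1}(u)$ for
$u\in\Cont(G^{-1})$, that is, to $Z_d\Rightarrow G$.\qed

\subsection{Central values and tightness}

The \textit{central value} of a random variable $Y$ at scale $b>0$ is the unique
$m$ with $\E\arctan((Y-m)/b)=0$. This centering is due to J.~L.~Doob (see
\cite{Ito}). It commutes with shifts. Unlike the median, it is continuous under
weak convergence, because the expectation is strictly decreasing in $m$. Put
\[
\kappa(x)=\arctan x-\frac{x}{1+x^2},\qquad
\chi_t(x)=\frac{e^{itx}-1-it\arctan x}{w(x)},\qquad\chi_t(0)=-\frac{t^2}2 .
\]
Then $|\kappa|\le Cw$ and $|\chi_t|\le C(1+t^2)$.

\begin{Lemma}\label{lm:centre}
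Let $m$ be the central value of $Y$ at scale $b$, let $\xi=Y-m$ and let
$s\ge b$. Then
\begin{gather}
\E w(\xi/s)\le C\,\E w(\widetilde Y/s),\label{sym}\\
\E\arctan(\xi/s)=\frac1s\int_b^s\E\kappa(\xi/v)\dd v,\label{mean}\\
\bigl|\E e^{it\xi/s}-1\bigr|\le C(1+t^2)\Bigl(\E w(\xi/s)+\frac1s\int_b^s\E w(\xi/v)\dd v\Bigr).\label{cf}
\end{gather}
For any finite family of independent variables $Y_j$ and any $s>0$,
\begin{equation}\label{logcf}
\sum_j\E w(\widetilde Y_j/s)\le C\sup_{|t|\le1/s}\Bigl(-\ln\Bigl|\prod_j\E e^{itY_j}\Bigr|\Bigr).
\end{equation}
\end{Lemma}
\pf{Lemma \ref{lm:centre}}
For \eqref{sym} we may take $b=1$. Let $\xi'$ be an independent copy of $\xi$.
From
\[
0=\E\arctan\xi'\ge\arctan(1/2)\,\Pb(\xi'>1/2)-(\pi/2)\,\Pb(\xi'\le1/2)
\]
we get $\Pb(\xi'\le1/2)\ge1/5$. Similarly $\Pb(\xi'\ge-1/2)\ge1/5$. Thus, for
any given value of $\xi$ with $|\xi|\ge1$, we have $|\xi-\xi'|\ge|\xi|/2$ with
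probability at least $1/5$. Hence
$\E[w(\xi/s);|\xi|\ge1]\le20\,\E w(\widetilde Y/s)$. For $|\xi|<1$ we have
$w(\xi/s)\le2s^{-2}\arctan^2\xi$, and
\[
2\,\E\arctan^2\xi=\E(\arctan\xi-\arctan\xi')^2\le C\,\E w(\widetilde Y)\le Cs^2\,\E w(\widetilde Y/s).
\]
This proves \eqref{sym}. Formula \eqref{mean} holds because the derivative of
$v\arctan(x/v)$ in $v$ is $\kappa(x/v)$. The bound \eqref{cf} follows from
\eqref{mean} and the bounds for $\kappa$ and $\chi_t$. Finally, \eqref{logcf}
follows from $w(x)\le7\int_0^1(1-\cos tx)\dd t$ and
$\E(1-\cos t\widetilde Y_j)=1-|\E e^{itY_j}|^2\le-2\ln|\E e^{itY_j}|$.\qed

For a non-decreasing scale $(b_d)$, let $m_j$ be the central value of $U_j$ at
scale $b_j$. Put $\xi_j=U_j-m_j$ and $f_j(t)=\E e^{it\xi_j}$, and define finite
measures $\mu_d$ by
\begin{equation}\label{mu}
\mu_d(\mathrm dx)=w(x)\sum_{j\le d}\Pb(\xi_j/b_d\in\mathrm dx).
\end{equation}
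In terms of eigenvalues, with $x_{j,k}=|\ln\nl_{j,k}|-m_j$,
\[
\sum_k\nl_{j,k}\arctan\frac{x_{j,k}}{b_j}=0,\qquad
\int h\dd\mu_d=\sum_{j\le d}\sum_k\nl_{j,k}\,h\Bigl(\frac{x_{j,k}}{b_d}\Bigr)\frac{x_{j,k}^2}{b_d^2+x_{j,k}^2}.
\]
The next lemma does not use the special form of the laws of $U_j$. The same is
true of the proofs of Theorems \ref{th:scale}--\ref{th:lac}, once \eqref{main}
is read as $Z_d\Rightarrow G$.

\begin{Lemma}\label{lm:tight}
Let $(b_d)$ be non-decreasing. The following conditions are equivalent:
\begin{itemize}
\item[$(i)$] the sequence $(S_d-a'_d)/b_d$ is tight for some constants $a'_d$;
\item[$(ii)$] $\omega(r):=\sup_d\sum_{j\le d}\E w(\xi_j/(rb_d))\to0$ as $r\to\infty$;
\item[$(iii)$] the sequence $(\mu_d)$ is weakly relatively compact;
\item[$(iv)$] the sequence $(\xi_1+\dots+\xi_d)/b_d$ is tight.
\end{itemize}
Under these conditions $\sum_{j\le d}|f_j(t/b_d)-1|\le C(1+t^2)\,\omega(1)<\infty$
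for all $d$ and $t$.
\end{Lemma}
\pf{Lemma \ref{lm:tight}}
The implication $(i)\Rightarrow(ii)$ follows from \eqref{sym} and \eqref{logcf},
since the characteristic functions of a tight family are equicontinuous.

The sum in $(ii)$ equals $\int(1+x^2)(r^2+x^2)^{-1}\mu_d(\mathrm dx)$. For
$r\ge1$ the integrand lies in $[r^{-2},1]$, is at least $1/2$ for $|x|\ge r$,
and tends to zero locally uniformly as $r\to\infty$. So $(ii)$ means that the
$\mu_d$ are bounded and tight, which is $(iii)$. In particular,
$\omega(1)<\infty$.

Assume $(ii)$. For $v>0$ the sum of $\E w(\xi_j/v)$ over those $j\le d$ for
which $b_j\le v$ is at most $\omega(\max\{1,v/b_d\})$. Hence \eqref{cf} with
$s=rb_d$, $r\ge1$, gives
\[
\sum_{j\le d}\bigl|f_j(t/(rb_d))-1\bigr|\le C(1+t^2)\Bigl(\omega(r)+\frac1r\int_0^r\omega(\max\{1,y\})\dd y\Bigr).
\]
For $r=1$ this is the last assertion. As $r\to\infty$ the right-hand side tends
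to zero, which gives $(iv)$. The implication $(iv)\Rightarrow(i)$ is
trivial.\qed

\subsection{Boundedness of the scale}

We first check that nothing is lost by requiring $b_d\to\infty$. Put
\[
\Sigma=\sum_{j=1}^\infty\E w(\widetilde U_j)=\sum_{j=1}^\infty\sum_{k,l}\nl_{j,k}\nl_{j,l}\,
w\bigl(\ln(\nl_{j,k}/\nl_{j,l})\bigr).
\]

\begin{Proposition}\label{pr:bdd}
$(i)$ Let $\Sigma<\infty$, and let $m^0_j$ be the central value of $U_j$ at
scale $1$. Then $\sum_j(U_j-m^0_j)$ converges in distribution. If $Q$ is the
quantile function of the sum, then for all $\e\in(0,1)$
\[
n^{X_d}(\e)=\Bigl\lceil(1+o(1))\,e^{m^0_1+\dots+m^0_d}\int_0^{1-\e^2}e^{Q(v)}\dd v\Bigr\rceil,\quad d\to\infty .
\]
$(ii)$ If $\Sigma=\infty$, then $n^{X_d}(\e_1)/n^{X_d}(\e_2)\to\infty$ whenever
$0<\e_1<\e_2<1$.
\end{Proposition}
\pf{Proposition \ref{pr:bdd}}
$(i)$ By \eqref{sym} and \eqref{cf} with $s=b=1$, the series
$\sum_j|\E e^{it(U_j-m^0_j)}-1|$ converges locally uniformly. This gives the
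convergence in distribution. So $Q_d-\sum_{j\le d}m^0_j\to Q$ almost everywhere,
and these functions are uniformly bounded above on $(0,1-\e^2]$. It remains to
pass to the limit in the integral in \eqref{rep}.

$(ii)$ Take $u_2=1-\e_2^2<u'<1-\e_1^2$. We have
$\Pb(Q_d(u_2)\le S_d\le Q_d(u'))\ge u'-u_2$. So the concentration inequality
\eqref{esseen} gives $Q_d(u')-Q_d(u_2)\to\infty$. Now apply the bounds in
\eqref{rep}.\qed

Thus in case $(i)$ the complexity itself is known asymptotically. In case $(ii)$
any formula \eqref{main} with non-constant $q$ forces $b_d\to\infty$.

\section{Logarithmic asymptotics of the approximation complexity}

\subsection{Restrictions on the scale}

Let $\D(G)$ be the \textit{decomposability semigroup} of $G$. It consists of all
$c\in[0,1]$ such that $\phi(t)=\phi(ct)\phi_c(t)$ for some characteristic
function $\phi_c$. Either $\D(G)=[0,1]$, that is, $G$ is self-decomposable, or
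$c_G:=\max(\D(G)\setminus\{1\})<1$ (see Appendix). We introduce the condition
\begin{itemize}
\item[(R)] every limit point in $[0,\infty]$ of $b_j/b_d$, as $j\to\infty$ and
$d\ge j$, belongs to $\D(G)$.
\end{itemize}
For a non-decreasing scale and $\theta\in(0,1)$ put $b_0=0$ and
\[
J=\{j\in\N:\ b_{j-1}\le\theta b_j\},\qquad d^-=\max\{j\in J:\ j\le d\}.
\]
We call the scale \textit{$\theta$-lacunary} if $b_{d^-}\sim b_d$. Such a scale
jumps at the points of the infinite set $J$ and is asymptotically constant
between them.

\begin{Theorem}\label{th:scale}
Let $G$ be non-degenerate. Then \eqref{main} implies {\rm(R)}, and {\rm(R)}
implies $b_d\sim\max_{j\le d}b_j$. If $G$ is not self-decomposable, then every
non-decreasing scale satisfying {\rm(R)} is $\theta$-lacunary for each
$\theta\in(c_G,1)$.
\end{Theorem}
\pf{Theorem \ref{th:scale}}
For $j\le d$ we have a sum of independent terms
\begin{equation}\label{split}
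Z_d=\frac{b_j}{b_d}Z_j+R_{j,d},\qquad R_{j,d}=\frac{S_d-S_j-a_d+a_j}{b_d}.
\end{equation}
Assume \eqref{main}, and let $b_j/b_d\to c$ along a sequence of pairs with
$j\to\infty$. If $c\in(1,\infty]$, then $|\Phi_d(tb_d/b_j)|\le|\Phi_j(t)|$ gives
$|\phi(t/c)|\le|\phi(t)|$ for all $t$. By iteration $|\phi|\equiv1$, which is
excluded. Hence $c\le1$. The variables $R_{j,d}$ are then tight, being
differences of tight variables. Any of their limit laws provides $\phi_c$. This
proves (R).

The maximum of $b_1,\dots,b_d$ is attained at an index tending to infinity. So
(R) gives $b_d\sim\max_{j\le d}b_j$.

Finally, let $(b_d)$ be non-decreasing, let (R) hold and let $c_G<\theta<1$. By
(R), $b_{j-1}/b_j\to1$ as $j\to\infty$ outside $J$. Suppose that
$b_{d^-}\not\sim b_d$. Then for some $c\in(\theta,1)$ there are pairs $l<d$ with
$l\to\infty$, $(l,d]\cap J=\emptyset$ and $b_l/b_d\le c$. Indeed, if $J$ is
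infinite take $l=d^-$, and if $J$ is finite use $b_d\to\infty$. For each such
$l$ choose the least possible $d$. Then $b_l/b_d\to c\notin\D(G)$, which
contradicts (R).\qed

Neither \eqref{main} nor \eqref{UN} nor (R) changes when $(b_d)$ is replaced by
an equivalent sequence. So for non-degenerate $G$ it suffices to consider
non-decreasing scales. We write
\[
\rho_d=b_{d-1}/b_d,\qquad W_d=R_{d-1,d}=(U_d-a_d+a_{d-1})/b_d .
\]

\begin{Remark}\label{rem:UN}
Let \eqref{main} hold with non-degenerate $G$. Then \eqref{UN} holds iff
$b_{d+1}\sim b_d$ and $a_{d+1}-a_d=o(b_d)$.
\end{Remark}
Indeed, for a non-decreasing scale \eqref{UN} means that $U_d/b_d\to0$ in
probability. If this holds, apply the convergence of types theorem to
$Z_d=\rho_dZ_{d-1}+W_d$. Conversely, if $\rho_d\to1$, the same identity gives
$\E e^{itW_d}\to1$ near $t=0$. Hence $W_d\to0$ in probability, and together with
$a_d-a_{d-1}=o(b_d)$ this yields \eqref{UN}.

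\subsection{Criterion for self-decomposable laws}

Let $G$ be self-decomposable and let $(b_d)$ be non-decreasing, with $b_0=0$.
Take independent random variables $V_j$ with
\begin{equation}\label{V}
\E e^{itV_j}=\phi(b_jt)/\phi(b_{j-1}t).
\end{equation}
They are increments of K.~Sato's self-similar process \cite{Sato91}, and
$V_1+\dots+V_d$ is distributed as $b_dZ$. Let $m^*_j$ be the central value of
$V_j$ at scale $b_j$, and let $\eta_j=V_j-m_j^*$. Define $\mu^*_d$ by \eqref{mu}
with $\eta_j$ in place of $\xi_j$. Both $m_j^*$ and $\mu_d^*$ depend only on $G$
and the scale.

\begin{Theorem}\label{th:sd}
Let $G$ be self-decomposable, possibly degenerate, and let $(b_d)$ be
non-decreasing. For arbitrary marginal spectra, the asymptotics \eqref{main}
holds iff both of the following conditions hold:
\begin{itemize}
\item[{\rm(A)}] $\displaystyle\int h\dd\mu_d-\int h\dd\mu^*_d\to0$ for every
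bounded continuous function $h$;
\item[{\rm(B)}] $\displaystyle a_d=\sum_{j\le d}(m_j-m_j^*)+o(b_d)$.
\end{itemize}
\end{Theorem}

To prove the theorem we need an elementary inequality. The factor $ze^{1-z}$ in
its proof is familiar from the treatment of fixed times of discontinuity in
\cite{JS}.

\begin{Lemma}\label{lm:prod}
Let $z_j,z'_j$ be finitely many complex numbers of modulus at most $1$ with
$\sum_j(|z_j-1|+|z_j'-1|)\le L$. Then
\[
\Bigl|\prod_jz_j-e^{\sum_j(z_j-z_j')}\prod_jz_j'\Bigr|\le Le^{L+2}\max_j|z_j-z'_j| .
\]
\end{Lemma}
\pf{Lemma \ref{lm:prod}}
Put $P(z)=ze^{1-z}$. On the unit disc $|P(z)|\le e^{|z-1|}$ and
$|P'(z)|\le e^2|z-1|$. Hence
$|P(z_j)-P(z_j')|\le e^2|z_j-z_j'|(|z_j-1|+|z'_j-1|)$. Replacing the factors one
at a time, we bound $|\prod_jP(z_j)-\prod_jP(z_j')|$ by the required quantity.
Now multiply by $\exp\sum_j(z_j-1)$, whose modulus is at most $1$.\qed

\pf{Theorem \ref{th:sd}}
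By Lemma \ref{lm:tight} applied to the $V_j$, the sequence $(\mu_d^*)$ is
relatively compact. The sequence $(\mu_d)$ is relatively compact under
\eqref{main} by the same lemma. It is also relatively compact under (A), since
it then converges along every subsequence along which $(\mu^*_d)$ does. So in
both directions of the proof the conditions of Lemma \ref{lm:tight} hold for
both sequences of variables. Put $g_j(t)=\E e^{it\eta_j}$ and
\[
e_d=\sum_{j\le d}\Bigl(\E\arctan\frac{\xi_j}{b_d}-\E\arctan\frac{\eta_j}{b_d}\Bigr),\qquad
\gamma_d=\frac1{b_d}\Bigl(\sum_{j\le d}(m_j-m_j^*)-a_d\Bigr),
\]
\begin{equation}\label{psi}
\Delta_d(t)=\sum_{j\le d}\bigl(f_j(t/b_d)-g_j(t/b_d)\bigr)=ite_d+\int\chi_t\dd(\mu_d-\mu_d^*).
\end{equation}

\textit{Step 1. Condition {\rm(A)} implies $e_d\to0$ and $\Delta_d(t)\to0$.}
By tightness and the Arzel\`a--Ascoli theorem, the convergence in (A) is uniform
over any uniformly bounded family of functions that is equicontinuous on compact
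sets. One such family is $h_c(x)=\kappa(cx)/w(x)$, $c\in[0,1]$, with $h_c(0)=0$.
Hence $\delta_l:=\sup_c|\int h_c\dd(\mu_l-\mu_l^*)|\to0$. By \eqref{mean},
\[
|e_d|=\frac1{b_d}\Bigl|\sum_{l=1}^{d-1}\int_{b_l}^{b_{l+1}}\Bigl(\int h_{b_l/v}\dd(\mu_l-\mu_l^*)\Bigr)\dd v\Bigr|
\le\frac1{b_d}\sum_{l=1}^{d-1}(b_{l+1}-b_l)\delta_l\to0 .
\]
Another such family is $\chi_t$, $|t|\le T$. Hence $\Delta_d(t)\to0$.

\textit{Step 2. Each of {\rm(A)} and \eqref{main} implies}
\begin{equation}\label{indiv}
f_d(t/b_d)-g_d(t/b_d)\to0 .
\end{equation}
The left-hand side equals $\Delta_d(t)-\Delta_{d-1}(\rho_dt)$, so under (A) the
claim follows from Step 1. Assume \eqref{main}, and pass to any subsequence with
$\rho_d\to c$. From $\Phi_d(t)=\Phi_{d-1}(\rho_dt)\,\E e^{itW_d}$ we get
$\E e^{itW_d}\to\phi(t)/\phi(ct)$. By \eqref{V}, $V_d/b_d$ has the same limit
law. The variables $\xi_d/b_d$ and $\eta_d/b_d$ are obtained from $W_d$ and
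$V_d/b_d$ by subtracting the central values at scale $1$. Central values are
continuous, so these two variables also have a common limit law. This proves
\eqref{indiv}.

\textit{Step 3. Comparison of the products.}
We have $b_j\le b_d$ for $j\le d$, and $b_d\to\infty$. So \eqref{indiv} gives
$\max_{j\le d}|f_j(t/b_d)-g_j(t/b_d)|\to0$: use \eqref{indiv} for $j$ beyond a
large fixed index, and continuity at zero for the remaining $j$. Also
$\prod_{j\le d}g_j(t/b_d)=\phi(t)\exp(-it\sum_{j\le d}m_j^*/b_d)$. By Lemmas
\ref{lm:tight} and \ref{lm:prod}, each of (A) and \eqref{main} therefore implies
\begin{equation}\label{key}
\Phi_d(t)=\phi(t)\exp\bigl(\Delta_d(t)+it\gamma_d\bigr)+o(1).
\end{equation}

\textit{Step 4. Conclusion.}
If (A) and (B) hold, then $\Phi_d\to\phi$ by Step 1 and \eqref{key}. Conversely,
assume \eqref{main}. Since $\phi$ has no zeros, \eqref{key} gives
$\exp(\Delta_d(t)+it\gamma_d)\to1$. The exponent is continuous and vanishes at
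$t=0$, so it tends to zero. Take any subsequence with $\mu_d\Rightarrow\mu$ and
$\mu_d^*\Rightarrow\mu^*$. By \eqref{psi}, $e_d+\gamma_d$ tends along it to a
number $\gamma$, and $it\gamma+\int\chi_t\dd\mu=\int\chi_t\dd\mu^*$. The
uniqueness of the representation \eqref{LK} gives $\mu=\mu^*$ and $\gamma=0$.
Hence (A) holds and $e_d+\gamma_d\to0$. By Step 1, $\gamma_d\to0$, which
is (B).\qed

For scales with negligible increments the criterion takes the classical form.

\begin{Remark}\label{rem:class}
Suppose in addition that $b_{d+1}\sim b_d$, and let $(\gamma,\mu)$ be the pair
of $G$ in \eqref{LK}. Then \eqref{main} holds iff
\[
\mu_d\Rightarrow\mu\quad\text{and}\quad
a_d=\sum_{j\le d}\bigl(m_j+b_d\,\E\arctan(\xi_j/b_d)\bigr)-\gamma b_d+o(b_d).
\]
\end{Remark}
Indeed, now $\max_{j\le d}|g_j(t/b_d)-1|\to0$. Lemma \ref{lm:prod} with $z_j'=1$
gives
\[
\sum_{j\le d}\bigl(g_j(t/b_d)-1+itm_j^*/b_d\bigr)\to\ln\phi(t).
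\]
As in Step 4, it follows that $\mu_d^*\Rightarrow\mu$ and
$\sum_{j\le d}(m^*_j/b_d+\E\arctan(\eta_j/b_d))\to\gamma$. It remains to use
Theorem \ref{th:sd} and Step 1. Under \eqref{UN} this is the criterion of
\cite[Theorem 3]{Kh}, written with one measure instead of tails and truncated
variances.

For constant $q$ the scale need not be equivalent to a monotone one. This case
is the classical weak law of large numbers \cite{GK}, and we record it for
completeness. By changing $a_d$ we may assume that $q\equiv0$.

\begin{Remark}\label{rem:deg}
Let $q\equiv0$ and let $(b_d)$ be any scale. Compute $m_j$ and $\mu_d$ for the
non-decreasing scale $b_d'=\min_{l\ge d}b_l$. Then \eqref{main} holds iff
$\mu_d(\R)\to0$ and $a_d=\sum_{j\le d}m_j+o(b_d)$.
\end{Remark}
Indeed, write $b'_d=b_l$ with $l\ge d$. Under \eqref{main} we have
$|\E e^{itS_d/b'_d}|\ge|\Phi_l(t)|\to1$. So $\mu_d(\R)\to0$ by \eqref{sym} and
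\eqref{logcf}. Whenever $\mu_d(\R)\to0$, Theorem \ref{th:sd} gives
$(S_d-\sum_{j\le d}m_j)/b_d'\to0$ in probability. The remark follows.

\subsection{Criterion for lacunary scales}

By Theorem \ref{th:scale}, the next theorem covers every law that is not
self-decomposable. Together with Theorem \ref{th:sd} and Remark \ref{rem:deg},
it therefore decides the validity of \eqref{main} in all cases.

\begin{Theorem}\label{th:lac}
Let $G$ be any distribution function and let $(b_d)$ be non-decreasing and
$\theta$-lacunary. For arbitrary marginal spectra, the asymptotics \eqref{main}
holds iff the following three conditions hold:
\begin{itemize}
\item[{\rm(F)}] $\displaystyle\lim_{j\to\infty,\ j\in J}\ \sum_k\nl_{j,k}\,
G\Bigl(\frac{b_jx+a_j-a_{j-1}+\ln\nl_{j,k}}{b_{j-1}}\Bigr)=G(x)$ for all
$x\in\Cont(G)$;
\item[{\rm(N)}] $\displaystyle\sum_{d^-<j\le d}\sum_k\nl_{j,k}\,w(x_{j,k}/b_d)\to0$
\quad and\quad $\displaystyle a_d-a_{d^-}=\sum_{d^-<j\le d}m_j+o(b_d)$;
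\item[{\rm(T)}] $\displaystyle\lim_{r\to\infty}\sup_d\sum_{j\le d}\sum_k\nl_{j,k}\,
w\bigl(x_{j,k}/(rb_d)\bigr)=0$.
\end{itemize}
\end{Theorem}
\pf{Theorem \ref{th:lac}}
Condition (F) says that $\rho_jZ+W_j\Rightarrow G$ along $J$. Condition (T) is
condition $(ii)$ of Lemma \ref{lm:tight}. We claim that (N) is equivalent to
\begin{equation}\label{block}
R_{d^-,d}\to0\quad\text{in probability}.
\end{equation}
Indeed, \eqref{block} implies the first part of (N) by \eqref{sym} and
\eqref{logcf}. Now assume this first part. For $v\in[b_{d^-},b_d]$ we have
$w(\xi_j/v)\le(b_d/b_{d^-})^2w(\xi_j/b_d)$. So \eqref{cf} gives
$\sum_{d^-<j\le d}|f_j(t/b_d)-1|\to0$, and $\sum_{d^-<j\le d}\xi_j/b_d\to0$ in
probability. Then \eqref{block} is equivalent to the second part of (N).

\textit{Necessity.} Let $Z_d\Rightarrow G$. Then (T) holds by Lemma
\ref{lm:tight}. From $\Phi_j(t)=\Phi_{j-1}(\rho_jt)\,\E e^{itW_j}$ we get
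$\phi(\rho_jt)\,\E e^{itW_j}\to\phi(t)$, which gives (F). By \eqref{split} and
$b_{d^-}\sim b_d$, the characteristic function of $R_{d^-,d}$ tends to $1$ near
zero. This gives \eqref{block}.

\textit{Sufficiency.} Write $J=\{j_1<j_2<\dots\}$ and
$\theta_k=b_{j_{k-1}}/b_{j_k}\le\theta$. Since $(j_k-1)^-=j_{k-1}$, we have
$\rho_{j_k}-\theta_k\to0$. By \eqref{split} and \eqref{block},
\begin{equation}\label{rec}
Z_{j_k}=\theta_kZ_{j_{k-1}}+W_{j_k}+\Gamma_k ,
\end{equation}
where the three terms are independent and $\Gamma_k\to0$ in probability. By (F),
the $W_{j_k}$ are tight and $\theta_kZ+W_{j_k}\Rightarrow G$.

By (T) and Lemma \ref{lm:tight}, there are constants $\beta_k$ such that
$Z_{j_k}-\beta_k$ is tight. Then \eqref{rec} shows that
$\beta_k-\theta_k\beta_{k-1}$ is bounded. Since $\theta_k\le\theta<1$, the
$\beta_k$ are bounded. Thus $(Z_{j_k})$ is tight. Put
\[
H(T)=\limsup_{k\to\infty}\sup_{|t|\le T}|\Phi_{j_k}(t)-\phi(t)| .
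\]
By tightness, $H(T)\to0$ as $T\to0$. On the other hand,
\[
\Phi_{j_k}(t)-\phi(t)=\bigl(\Phi_{j_{k-1}}(\theta_kt)-\phi(\theta_kt)\bigr)\E e^{itW_{j_k}}+o(1),
\]
so $H(T)\le H(\theta T)$. Iterating, we get $H\equiv0$. Hence
$Z_{j_k}\Rightarrow G$. By \eqref{split} and \eqref{block},
$Z_d\Rightarrow G$.\qed

\subsection{Description of all possible asymptotics}

We now show that the necessary condition of Theorem \ref{th:scale} is the only
restriction.

\begin{Theorem}\label{th:real}
Let $G$ be non-degenerate and let $(b_d)$ be a positive sequence with
$b_d\to\infty$. There exist marginal spectra and a sequence $(a_d)$ satisfying
\eqref{main} iff {\rm(R)} holds.
\end{Theorem}

The following lemma says that, up to shifts and summable errors, marginal
spectra can imitate any independent random variables.

\begin{Lemma}\label{lm:imit}
Let $Y_j$ be independent, and let the numbers $M_j$ satisfy
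$\sum_j\Pb(Y_j<-M_j)<\infty$. There are marginal spectra whose variables $U_j$
can be chosen as functions of the $Y_j$ so that
$\sum_j|U_j-Y_j-M_j-4\ln j|<\infty$ almost surely.
\end{Lemma}
\pf{Lemma \ref{lm:imit}}
Fix $j$ and put $Y=\max\{Y_j+M_j,0\}$. For integers $l\ge0$ put
$y_l=4\ln j+l/j^2$ and $p_l=\Pb(\lceil j^2Y\rceil=l)$. For each $l$ with
$p_l>0$, take $n_l=\lceil p_le^{y_l}\rceil$ eigenvalues equal to $p_l/n_l$. The
sum of all these eigenvalues is $1$. The corresponding $U_j$ can be defined as
$\ln(n_l/p_l)$ on the event $\{\lceil j^2Y\rceil=l\}$. Since
$0\le\ln(n_l/p_l)-y_l\le e^{-y_l}/p_l$, we have
\[
\E|U_j-Y-4\ln j|\le j^{-2}+\sum_{l\ge0}e^{-y_l}\le3j^{-2}.
\]
Sum over $j$. By the Borel--Cantelli lemma, almost surely $Y=Y_j+M_j$ for all
large $j$.\qed

\pf{Theorem \ref{th:real}}
Necessity is part of Theorem \ref{th:scale}. Assume (R). We may suppose that
$(b_d)$ is non-decreasing. By Lemmas \ref{lm:rep} and \ref{lm:imit}, it is
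enough to find independent variables $Y_j$ with
$(Y_1+\dots+Y_d)/b_d\Rightarrow G$. For self-decomposable $G$ take $Y_j=V_j$.

Let $G$ not be self-decomposable, and fix $\theta\in(c_G,1)$. The scale is
$\theta$-lacunary. Define $j_k$ and $\theta_k$ as in the previous proof, with
$\theta_1=0$. By (R) there are $c_k\in\D(G)\setminus\{1\}$ with
$c_k-\theta_k\to0$. Take independent variables $A_k$ such that $c_kZ+A_k$ is
distributed as $Z$. They form a tight family. For $l\le k$ put
$c_{l,k}=c_{l+1}\cdots c_k$ and
$\theta_{l,k}=\theta_{l+1}\cdots\theta_k=b_{j_l}/b_{j_k}$. Iterating the
decomposition, we get
$\phi(t)=\phi(c_1\cdots c_kt)\prod_{l\le k}\E e^{itc_{l,k}A_l}$. So by
\eqref{logcf}
\[
\sum_{l\le k}\E w(c_{l,k}\widetilde A_l/r)\le\omega_0(r):=C\sup_{|t|\le1/r}\bigl(-\ln|\phi(t)|\bigr),
\]
and $\omega_0(r)\to0$ as $r\to\infty$.

We cannot simply replace $c_{l,k}$ by $\theta_{l,k}$ here, because the $A_l$ may
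have very heavy tails. We therefore truncate them. Put
$\sigma_k^2=\sum_{l\le k}(\theta_{l,k}-c_{l,k})^2$. Each term is at most
$\theta^{2(k-l)}$ and tends to zero when $k-l$ is fixed. Hence $\sigma_k\to0$.
Choose a positive non-decreasing sequence $L_k\to\infty$ with $L_k\sigma_k\le1$,
and set
\[
B_k=\max\{-L_k,\min\{A_k,L_k\}\},\qquad Y_{j_k}=b_{j_k}B_k,\qquad Y_j=0\ \text{ for }j\notin J .
\]

We apply Theorem \ref{th:lac} to the $Y_j$ with $a_d=0$. Condition (N) is
trivial. Condition (F) holds because $B_k-A_k\to0$ in probability and
$\rho_{j_k}-c_k\to0$. With the natural coupling,
$|\widetilde B_l|\le\min\{|\widetilde A_l|,2L_l\}$. Hence, if $d^-=j_k$, then
\[
\sum_{j\le d}\E w\bigl(\widetilde Y_j/(rb_d)\bigr)\le\sum_{l\le k}\E w(\theta_{l,k}\widetilde B_l/r)
\le2\omega_0(r)+\frac{8L_k^2\sigma_k^2}{r^2}\le2\omega_0(r)+\frac8{r^2}.
\]
By \eqref{sym}, condition (T) holds. Thus
$(Y_1+\dots+Y_d)/b_d\Rightarrow G$.\qed

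\begin{Corollary}\label{co:all}
A non-degenerate distribution function $G$ appears in \eqref{main} for some
tensor products
\begin{itemize}
\item[$(i)$] always, if the scale is not restricted;
\item[$(ii)$] with $b_{d+1}\sim b_d$ iff $G$ is self-decomposable;
\item[$(iii)$] under \eqref{UN} iff $G$ is self-decomposable without negative
jumps.
\end{itemize}
\end{Corollary}
\pf{Corollary \ref{co:all}}
For $(i)$ take $b_d=d!$. The only limit points in (R) are $0$ and $1$. If
$b_{d+1}\sim b_d$, then every $c\in[0,1]$ is a limit point in (R). This,
together with the choice $b_d=d$, gives $(ii)$.

The necessity in $(iii)$ is \cite[Theorem 2]{Kh}. For the sufficiency take
$b_d=d$, and let $\Psi(s)=\ln\E e^{-sZ}$. By \eqref{lap},
$\Psi'(s)\le C_G(1+s)$ for $s>0$, with a constant $C_G$ depending on $G$. The
variables \eqref{V} therefore satisfy
\[
\ln\E e^{-sV_j}=\Psi(js)-\Psi((j-1)s)\le C_G\,s(1+js).
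\]
Taking $s=j^{-1/2}$, we get $\Pb(V_j<-j^{3/4})\le\exp(2C_G-j^{1/4})$. Apply
Lemma \ref{lm:imit} with $Y_j=V_j$ and $M_j=j^{3/4}$. The resulting spectra
satisfy \eqref{main} with $a_d=\sum_{j\le d}(j^{3/4}+4\ln j)$. Moreover,
$V_j/j\to0$ and hence $U_j/j\to0$ in probability, which is \eqref{UN}.\qed

\section{Applications}

By Remark \ref{rem:UN}, the assumption \eqref{UN} fails in all the examples
below. We begin with scales that grow at least geometrically.

\begin{Proposition}\label{pr:geom}
Let $b_{d-1}/b_d\to c\in[0,1)$ and $\sum_k\nl_{d,k}|\ln\nl_{d,k}|=O(b_d)$, these
sums being finite for all $d$. Then \eqref{main} holds with $a_d=0$ and some $q$
iff $U_d/b_d$ converges in distribution to some random variable $Y$. In this
case $G$ is the distribution function of $\sum_{l\ge0}c^lY_l$, where the $Y_l$
are independent copies of $Y$.
\end{Proposition}
\pf{Proposition \ref{pr:geom}}
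After changing finitely many terms, the scale is non-decreasing. For
$\theta\in(c,1)$ the set $J$ contains all large indices, so (N) holds. We have
$\E S_d=O(b_d)$, so (T) holds by Lemma \ref{lm:tight}. By Theorem \ref{th:lac},
\eqref{main} is equivalent to $cZ+U_d/b_d\Rightarrow G$.

If \eqref{main} holds, then $Z\ge0$ and
$\E e^{-sU_d/b_d}\to\E e^{-sZ}/\E e^{-csZ}$ for $s\ge0$. So $U_d/b_d$ converges
in distribution. Conversely, if $U_d/b_d\Rightarrow Y$, then $\E Y<\infty$ by
Fatou's lemma. Hence the series converges, and its law $G$ satisfies
$cZ+U_d/b_d\Rightarrow G$.\qed

\textit{Power spectra.} Let the eigenvalues of $X_{1,j}$ be $k^{-1-\alpha_j}$,
$k\in\N$, where $\alpha_j>0$ and $\alpha_j/\alpha_{j-1}\to c<1$. Thus the
smoothness of the factors decreases to the critical value. Take
$b_j=1/\alpha_j$. The expansion of the Riemann zeta function at $1$ gives
$\E U_j\sim b_j$ and
\[
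\E e^{-sU_j/b_j}=\frac{\zeta\bigl((1+\alpha_j)(1+s\alpha_j)\bigr)}{\zeta(1+\alpha_j)^{1+s\alpha_j}}\to\frac1{1+s},\quad s\ge0 .
\]
So Proposition \ref{pr:geom} applies with a standard exponential $Y$. For $c=0$
we obtain $\ln n^{X_d}(\e)\sim2\ln(1/\e)/\alpha_d$.

\textit{Harmonic spectra.} Let the eigenvalues of $X_{1,j}$ be $1/k$,
$k\le N_j$, where $\ln N_j\sim2^j$. Take $b_j=2^{j+1}$. Then $\E U_j\le\ln N_j$,
and $Y$ is uniform on $[0,1/2]$. Hence
$\ln n^{X_d}(\e)\sim2^{d+1}G^{-1}(1-\e^2)$, where $G$ is the distribution
function of $\sum_{l\ge1}2^{-l}u_l$ with independent $u_l$ uniform on $[0,1]$.
This law has bounded support, so it is not even infinitely divisible.

\textit{Two-level spectra.} Let $X_{1,j}$ have one eigenvalue $1/2$ and $N_j$
eigenvalues $1/(2N_j)$, where $\ln N_j\sim2\cdot3^j$. Take $b_j=3^{j+1}$. Then
$Y$ takes the values $0$ and $2/3$ with equal probabilities. So $G$ is the
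Cantor function, and the jumps of $q$ are dense in $(0,1)$.

Negative jumps, which \eqref{UN} excludes, also arise from two-level spectra.
Let $D_\beta$, $\beta>0$, be the distribution function with characteristic
function $\exp\{\beta\int_0^1(e^{itx}-1)x^{-1}\dd x\}$. This convolution power
of the Dickman law is continuous and strictly increasing on $(0,\infty)$ (see
\cite[Appendix]{Kh}).

\begin{Proposition}\label{pr:neg}
Let $X_{1,j}$ have one eigenvalue $p_j=\beta/(j+\beta)$ and
$N_j=\lceil e^j\rceil$ eigenvalues $(1-p_j)/N_j$. Then for all $\e\in(0,1)$
\[
\ln n^{X_d}(\e)=\frac{d(d+1)}2-D_\beta^{-1}(\e^2)\,d+o(d),\quad d\to\infty .
\]
\end{Proposition}
\pf{Proposition \ref{pr:neg}}
We can write $U_j=j-jI_j+r_j$, where the $I_j$ are independent indicators with
means $p_j$ and $\E|r_j|\le p_j|\ln p_j|+|\ln(1-p_j)|+e^{-j}$. Thus
$\sum_{j\le d}\E|r_j|=O(\ln^2d)$. Since $p_j|e^{itj/d}-1|\le\beta|t|/d$, we have
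\[
\prod_{j\le d}\bigl(1+p_j(e^{itj/d}-1)\bigr)\to\exp\Bigl\{\beta\int_0^1\frac{e^{itx}-1}x\dd x\Bigr\}.
\]
So $(d(d+1)/2-S_d)/d\Rightarrow D_\beta$, and Lemma \ref{lm:rep} applies.\qed

\section{Appendix}

We list the known results used above. Proofs can be found in \cite{GK},
\cite{Petr} and \cite{Sato}.

\subsection{Decomposability and self-decomposable distributions}

The set $\D(G)$ is a closed multiplicative semigroup containing $0$ and $1$ (see
\cite{Urb}, \cite{Bun}). The law $G$ is \textit{self-decomposable} if
$\D(G)=[0,1]$. If $\D(G)$ contains numbers $c<1$ arbitrarily close to $1$, then
their powers are dense in $[0,1]$. So for all other laws $1$ is an isolated
point of $\D(G)$, and $c_G$ is well defined.

Every self-decomposable law is infinitely divisible, and its characteristic
function has no zeros. The formula
\begin{equation}\label{LK}
\ln\phi(t)=it\gamma+\int_\R\chi_t(x)\,\mu(\mathrm dx)
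\end{equation}
is a one-to-one correspondence between infinitely divisible laws and pairs
$(\gamma,\mu)$, where $\gamma\in\R$ and $\mu$ is a finite measure. It is the
L\'evy--Khinchin representation with $\arctan x$ as the centering function.

We say that $G$ has \textit{no negative jumps} if $\mu((-\infty,0))=0$. In this
case, for some $\gamma'\in\R$ and all $s\ge0$,
\begin{equation}\label{lap}
\ln\E e^{-sZ}=-\gamma's+\frac{\mu(\{0\})s^2}2+\int_{(0,\infty)}\bigl(e^{-sx}-1+sx\,\id(x\le1)\bigr)\frac{\mu(\mathrm dx)}{w(x)}.
\end{equation}

\subsection{Concentration and convergence of types}

For independent $Y_1,\dots,Y_d$ and $L>0$, C.-G.~Esseen's inequality \cite{Ess}
gives
\begin{equation}\label{esseen}
\sup_x\Pb(x\le Y_1+\dots+Y_d\le x+L)\le C\Bigl(\sum_{j\le d}\E w(\widetilde Y_j/L)\Bigr)^{-1/2}.
\end{equation}
The convergence of types theorem is used in the following form. If $Y_d$ and
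$c_dY_d+s_d$, with constants $c_d>0$ and $s_d$, converge in distribution to the
same non-degenerate law, then $c_d\to1$ and $s_d\to0$. We also use that
characteristic functions converging to $1$ near zero converge to $1$ everywhere.

\medskip
\noindent\textit{Keywords and phrases}: tensor products of random elements,
average case approximation complexity, logarithmic asymptotics, non-classical
limit theorems, decomposability semigroup.

\end{document}
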